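\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\restate}[2]{\noindent\textbf{Proposition~\ref{#1} (restatement).} \emph{#2}\medskip}

\begin{document}

\title{The Sharp Constant in the Maximal Inequality for Spherical Means in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrow, Kolla and Schulman proved that the spherical maximal operator of the hypercube $\{0,1\}^n$ is bounded on $L_2$ uniformly in $n$. We show that the best constant in their theorem is $4$. More generally, the best dimension-free constant on $L_p$ is $4^{1/p}p/(p-1)$ for every $2\le p<\infty$. For $1<p<2$ the same sharp bound holds once $n$ exceeds an absolute constant.
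\end{abstract}

\section{Introduction}

Give $\II^n=\{0,1\}^n$ the Hamming metric and the uniform probability measure. For $0\le k\le n$, the \emph{spherical mean} $S_kf(x)$ is the average of $f$ over the points at distance $k$ from $x$. For a finite family $\cA$ of stochastic matrices and a real function $f$, put
\[ M_\cA f(x)=\max_{A\in\cA}Af(x). \]
Since $|M_\cA f|\le M_\cA|f|$, the norm $\|M_\cA\|_{p\to p}$ can be computed on nonnegative functions. Our subject is the \emph{spherical maximal operator} $M_\cS$, where $\cS=\{S_0,\dots,S_n\}$. We write $p'=p/(p-1)$.

Harrow, Kolla and Schulman~\cite{HKS} showed that $\|M_\cS\|_{2\to2}<A_\II$ for all $n$, with an unspecified constant $A_\II$. We determine the least such constant, and its analogue for every $p\ge2$.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and every $2\le p<\infty$,
\begin{equation}\label{eq:main}
\|M_\cS\|_{p\to p}<4^{1/p}\,p',
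\end{equation}
and the right side is the supremum over $n$ of the left side. In particular, $\sup_n\|M_\cS\|_{2\to2}=4$.
\end{theorem}

For smaller exponents we have to exclude finitely many dimensions, and these do not depend on $p$.

\begin{theorem}\label{thm:allp}
There is an absolute constant $n_0$ such that \eqref{eq:main} holds for all $1<p<\infty$ and all $n\ge n_0$. For each $1<p<\infty$, $\lim_{n\to\infty}\|M_\cS\|_{p\to p}=4^{1/p}p'$.
\end{theorem}

Krause~\cite{Krause} extended the theorem of~\cite{HKS} to all $p>1$, and observed that the weak type $(1,1)$ norm is unbounded in $n$. Greenblatt, Kolla and Krause~\cite{GKK} treated larger alphabets. {\L}y\.zwa~\cite{Lyzwa} proved dimension-free variational estimates in $L_2$ for radii of a fixed parity. These results do not identify the constants.

The closest work on exact constants is Euclidean. Ciccone and Wr\'obel~\cite{CW} proved that the $L_p$ norms of the maximal operators for spheres, balls and Gaussians in $\mathbb{R}^d$ have a common limit as $d\to\infty$. Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel~\cite{CHMNW} showed that this limit is $p'$. They also showed that the norm for balls, and hence for spheres, is strictly \emph{larger} than $p'$ for every $d\ge2$. So a limiting constant need not be an upper bound in any dimension. The main point of our theorems is that in the hypercube it is one.

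\subsection{Combinatorial consequences}

Mark an $\ep$ fraction of the vertices of $\II^n$, where $\ep>0$. Whenever \eqref{eq:main} holds, there is a vertex $x$ such that less than a $p'(4\ep)^{1/p}$ fraction of each sphere about $x$ is marked. For $p=2$ this fraction is $4\sqrt\ep$. Thus, in every dimension, marking at most $1/64$ of the vertices leaves a vertex all of whose spheres have an unmarked majority. This makes explicit the application in~\cite{HKS}. If $n\ge n_0$ and $\ep<1/(4e)$, the choice $p'=\ln\frac1{4\ep}$ gives the fraction $4e\ep\ln\frac1{4\ep}$.

\subsection{What remains open}

We conjecture that \eqref{eq:main} holds for all $n$ and all $p>1$. The trivial bound $\|M_\cS\|_{p\to p}^p\le n+1$ and Theorem~\ref{thm:allp} prove it in every dimension when $p'\ge n_0$. The cases not settled here therefore have $n<n_0$ and $2<p'<n_0$. We have not computed $n_0$.

\subsection{Proof overview}

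The factor $p'$ is Doob's constant. The number $4$ counts the classes of radii: even or odd, and below or above $n/2$. One function can be nearly extremal for all four classes, on four disjoint parts of the cube.

\begin{prop}\label{prop:lower}
For $1<p<\infty$, $\liminf_{n\to\infty}\|M_\cS\|_{p\to p}\ge4^{1/p}p'$.
\end{prop}

For the upper bound, put $m=\lfloor n/4\rfloor$ and $\cE=\cE_n=\{S_0,S_2,\dots,S_{2m}\}$. Let $\tau_i$ flip the $i$th coordinate, and let $\iota=S_n$ flip all coordinates. Then
\[ S_{n-k}=\iota S_k,\qquad S_{2j+1}=\frac1n\sum_{i=1}^n\tau_iS_{2j}^{[i]}, \]
where $S^{[i]}_{2j}$ is the spherical mean in the coordinates other than $i$. By the second identity and Minkowski's inequality, the maximal operator over odd radii at most $n/2$ has norm at most $\|M_{\cE_{n-1}}\|_{p\to p}$. Hence
\begin{equation}\label{eq:four}
\|M_\cS\|_{p\to p}^p\le2\|M_{\cE_n}\|_{p\to p}^p+2\|M_{\cE_{n-1}}\|_{p\to p}^p.
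\end{equation}
It is thus enough to prove Doob's inequality for $\cE$, with no loss in the constant. In low dimensions a direct estimate will do instead.

\begin{prop}\label{prop:low}
For $n\ge4$, $\|M_\cS\|_{2\to2}^2\le\frac{22}3+\frac23\ln(n/4)$.
\end{prop}

\begin{prop}\label{prop:above}
If $n\ge800$ and $2\le p<\infty$, then $\|M_\cE\|_{p\to p}<p'$.
\end{prop}

\begin{prop}\label{prop:below}
There is an $n_1$ such that $\|M_\cE\|_{p\to p}<p'$ for all $n\ge n_1$ and all $1<p\le2$.
\end{prop}

The last two propositions rest on the fact that Doob's constant improves when there are only finitely many operators. This gain pays for the error in comparing $\cE$ with a better behaved family. In Proposition~\ref{prop:above} that family is a decreasing sequence of positive semidefinite matrices. In Proposition~\ref{prop:below} it is a sparse set of even powers of $S_1$, except for $p$ very close to $1$, where we bound the total variation of $S_{2j}f$ directly.

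The theorems follow. For $p\ge2$ and $f\ge0$, Jensen's inequality gives $(M_\cS f)^{p/2}\le M_\cS(f^{p/2})$. So for $4\le n\le800$,
\[ \|M_\cS\|_{p\to p}^p\le\|M_\cS\|_{2\to2}^2\le\tfrac{22}3+\tfrac23\ln200<10.87<4e<4(p')^p. \]
For $n\le3$ use the trivial bound. For $n>800$ use \eqref{eq:four} and Proposition~\ref{prop:above}. Together with Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:main}. Adding Proposition~\ref{prop:below} gives Theorem~\ref{thm:allp}, with $n_0=n_1+1$.

\section{Krawtchouk polynomials are nearly monotone}

A character of $\II^n$ of weight $x$ is an eigenvector of $S_k$. The eigenvalue is the normalized Krawtchouk polynomial
\[ \kappa_k(x)=\kappa_k^{(n)}(x)=\EE\,\xi_1\cdots\xi_k, \]
where $\xi\in\{\pm1\}^n$ is uniform among the vectors with exactly $x$ entries $-1$. All indices in this section are nonnegative integers.

\begin{lemma}\label{lem:kraw}
Let $n\ge2$.
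\begin{enumerate}
\item\label{k:sym} \emph{Symmetries:} $\kappa_k(x)=\kappa_x(k)=(-1)^k\kappa_k(n-x)$.
\item\label{k:rec} \emph{Recurrence:} $(n-k)\kappa_{k+1}(x)=(n-2x)\kappa_k(x)-k\kappa_{k-1}(x)$.
\item\label{k:diff} \emph{Differences:} for $0<x<n$ and $k\le n-2$,
\[ \kappa_k(x)-\kappa_{k+2}(x)=\frac{4x(n-x)}{n(n-1)}\,\kappa_k^{(n-2)}(x-1). \]
\item\label{k:sign} \emph{Sign:} if $k,x\le n/2$ and $\kappa_k(x)<0$, then
\begin{equation}\label{eq:disc}
(n-2k)^2+(n-2x)^2\le n^2.
\end{equation}
\item\label{k:size} \emph{Size:} for $k\ge1$ and $\lambda=1-2x/n$,
\[ |\kappa_k(x)|\le\Big(\lambda^2+\frac{k-1}{n-1}(1-\lambda^2)\Big)^{k/2}. \]
\end{enumerate}
\end{lemma}

These facts are known. The first three are in~\cite{HKS,Krause}, and the fourth is the usual bound on the roots. For the fifth see Derksen, Ivanov, Lee and Viola~\cite{DILV}, and the related inequalities in~\cite{GY,Tao}. We recall the proofs of the last two.

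\begin{proof}
Suppose $k\ge1$ and \eqref{eq:disc} fails, and let $\rho=\sqrt{k/(n-k)}\le1$. For $i\le k$ we have $(n-i)\rho+i/\rho\le2\sqrt{k(n-k)}<n-2x$. By induction, the recurrence gives $\kappa_{i+1}(x)\ge\rho\kappa_i(x)>0$ for $i<k$. This proves part~\ref{k:sign}.

Next, differentiate $(z-1)^{n-x}(z+1)^x=\sum_i(-1)^i\binom ni\kappa_i(x)z^{n-i}$ a total of $n-k$ times. The result is a multiple of $\sum_i(-1)^i\binom ki\kappa_i(x)z^{k-i}$, and it has real roots $z_1,\dots,z_k$. Their product is $\kappa_k(x)$, and
\[ \frac1k\sum_iz_i^2=k\kappa_1(x)^2-(k-1)\kappa_2(x)=\lambda^2+\frac{k-1}{n-1}(1-\lambda^2). \]
Part~\ref{k:size} is now the inequality between the arithmetic and geometric means.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose $k,x\le n/2$ satisfy \eqref{eq:disc}, and $1\le r_0\le\min\{k,x,3n/20\}$. Then
\[ |\kappa_k(x)|\le\max\big\{(5r_0/n)^{r_0/2},\ (3/4)^{3n/40}\big\}. \]
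\end{lemma}

\begin{proof}
By symmetry assume $k\le x$. Then $\lambda^2\le(1-2k/n)^2$, while \eqref{eq:disc} says that $\lambda^2\le1-(1-2k/n)^2$. So $\lambda^2\le\min\{4k/n,1/2\}$, and Lemma~\ref{lem:kraw}.\ref{k:size} gives $|\kappa_k(x)|\le\min\{5k/n,3/4\}^{k/2}$. This bound is log-convex in $k$ on $[r_0,3n/20]$ and decreasing afterwards.
\end{proof}

The next lemma says that the eigenvalues of $\cE$ become decreasing and nonnegative after a small correction.

\begin{lemma}\label{lem:mono}
Let $n\ge800$. There are $\gamma_1,\dots,\gamma_m\in[1,1+\frac1{m+1}]$ such that for every $x$,
\[ 0\le\frac{1-\kappa_2(x)}{\gamma_1}\le\frac{1-\kappa_4(x)}{\gamma_2}\le\dots\le\frac{1-\kappa_{2m}(x)}{\gamma_m}\le1. \]
\end{lemma}

\begin{proof}
\textbf{Step 1: negative values.}
Let $N\in\{n-2,n\}$, let $k,y\le N/2$, and put $r=\min\{k,y\}$ and $w=N-2\max\{k,y\}\ge0$. If $r\le1$ then $\kappa_k^{(N)}(y)\ge0$. For $r=2,3,4$, symmetry and the recurrence give the following values of $\kappa_k^{(N)}(y)$:
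\begin{gather*}
\frac{w^2-N}{N(N-1)}\ge-\frac1{N-1},\qquad
\frac{w^3-(3N-2)w}{N(N-1)(N-2)}\ge-\frac{2\sqrt N}{(N-1)(N-2)},\\
\frac{w^4-(6N-8)w^2+3N(N-2)}{N(N-1)(N-2)(N-3)}\ge-\frac{6N}{(N-1)(N-2)(N-3)}.
\end{gather*}
For $r\ge5$ use Lemma~\ref{lem:kraw}.\ref{k:sign} and Lemma~\ref{lem:small} with $r_0=\min\{r,8\}$. We obtain $\kappa_k^{(N)}(y)\ge-\beta_r$, where
\[
\begin{array}{c|ccccccc}
r&2&3&4&5&6&7&\ge8\\ \hline
\beta_r&1.004/n&0.08/n&0.01/n&0.14/n&0.05/n&0.02/n&4.1/n^2
\end{array}
\]
Each entry need only be checked at $n=800$, $N=798$, because the ratio of the bound at $N=n-2$ to $\beta_r$ decreases with $n$.

\textbf{Step 2: total failure of monotonicity.}
By symmetry we may restrict to $x\le n/2$. Write $a_j(x)=\kappa_{2j}(x)$ for $j\le m$, set $a_{m+1}=0$, and let $\delta_j=\max_x(a_{j+1}(x)-a_j(x))_+$. We claim that
\begin{equation}\label{eq:delta}
\delta_1+\dots+\delta_m\le3.5/n.
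\end{equation}
Step 1 gives $\delta_m\le1.004/n$. For $j<m$ the frequency $x=0$ contributes nothing. For $x\ge1$ apply Lemma~\ref{lem:kraw}.\ref{k:diff}, and Step 1 with $N=n-2$, $k=2j$, $y=x-1$. If $a_{j+1}(x)>a_j(x)$, then $r\ge2$ and
\[ a_{j+1}(x)-a_j(x)\le\min\Big\{\frac{4(y+1)}n,\frac n{n-1}\Big\}\beta_r. \]
There are three cases.
\begin{itemize}
\item If $r\ge8$, or $3\le r=y\le7$, this is at most $5/n^2$. Summing over $j$ gives at most $1.25/n$.
\item If $r=k\le7$, then $j\in\{1,2,3\}$. The total is at most $\frac n{n-1}(\beta_2+\beta_4+\beta_6)\le1.07/n$.
\item If $r=y=2$, then $0\le N-4j<\sqrt N$. At most $\sqrt n/4+1$ indices $j$ qualify, and each contributes at most $12.05/n^2$. The total is at most $0.13/n$.
\end{itemize}
Adding these contributions proves \eqref{eq:delta}.

\textbf{Step 3: the correction.}
Suppose that $1\le j\le m$ and $a_{j+1}(x)>a_j(x)$. We show that $a_{j+1}(x)\le1/50$. This is clear for $j=m$. For $j<m$, Lemma~\ref{lem:kraw}.\ref{k:sign} in dimension $n-2$ gives $(n-2x)^2\le4k(n-2-k)$, where $k=2j$. So $(k,x)$ satisfies \eqref{eq:disc} in dimension $n$. Lemma~\ref{lem:small} with $r_0=2$ gives $a_j(x)\le1/80$, and hence $a_{j+1}(x)\le1/80+3.5/800<1/50$.

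It follows that $1-a_j\le(1+\frac{50}{49}\delta_j)(1-a_{j+1})$ at every $x$. The numbers $\gamma_j=\prod_{l=j}^m(1+\frac{50}{49}\delta_l)$ therefore give the stated chain of inequalities. Finally, by \eqref{eq:delta},
\[ \gamma_j\le e^{3.58/n}\le1+\frac{3.6}n<1+\frac4{n+4}\le1+\frac1{m+1}.\qedhere \]
\end{proof}

\section{Spheres imitate martingales: proof of Proposition~\ref{prop:lower}}

\restate{prop:lower}{For $1<p<\infty$, $\liminf_{n\to\infty}\|M_\cS\|_{p\to p}\ge4^{1/p}p'$.}

We approximate dyadic conditional expectations at widely separated scales, as is done for semigroups in~\cite{CHMNW}. Parity and the antipodal map then each gain a factor $2^{1/p}$.

\begin{proof}
For $g$ on $\II^d$ and $0\le i\le d$, let $E_ig$ be the average of $g$ over the coordinates $i+1,\dots,d$. Doob's constant is sharp for dyadic martingales (see~\cite{Melas}): given $\ep>0$, there are $d$ and a nonzero $g\ge0$ with $\|\max_iE_ig\|_p\ge(p'-\ep)\|g\|_p$. Fix these, and let $n\to\infty$.

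Choose disjoint sets $B_1,\dots,B_d\subseteq\{3,\dots,n\}$ with $|B_i|=2\lceil n^{i/(d+1)}\rceil$. For $v\in\II^n$ let $y(v)\in\II^d$ list the parities of $v$ on these sets, and define
\[ f(v)=g(y(v))\,\one\{v_1=0\}\,\one\{|v|\text{ is even}\}. \]
The $d+2$ bits involved are independent and uniform, so $\|f\|_p=4^{-1/p}\|g\|_p$.

Fix $0\le i\le d$, and let $k$ be within $2$ of $n^{1-(i+1/2)/(d+1)}$. A random $k$-subset of the coordinates misses $\{1\}\cup B_1\cup\dots\cup B_i$ with probability $1-o(1)$. Its parities on $B_{i+1},\dots,B_d$ are asymptotically independent and uniform. Indeed, each nontrivial character of these parities has mean $\kappa_k(x)$ for some $|B_{i+1}|\le x\le n/2$, and $|\kappa_k(x)|\le e^{-kx/(2n)}=o(1)$ by Lemma~\ref{lem:kraw}.\ref{k:size}.

If $v_1=0$, take $k\equiv|v|\pmod2$. Then $S_kf(v)=E_ig(y(v))+o(1)$, uniformly in $v$. Thus
\[ M_\cS f(v)\ge\max_iE_ig(y(v))-o(1). \]
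Both $M_\cS f$ and $y$ are invariant under the antipodal map, the latter because each $|B_i|$ is even. So this inequality also holds when $v_1=1$. Hence $\|M_\cS f\|_p\ge(p'-\ep-o(1))4^{1/p}\|f\|_p$.
\end{proof}

\section{Low dimensions: proof of Proposition~\ref{prop:low}}

\restate{prop:low}{For $n\ge4$, $\|M_\cS\|_{2\to2}^2\le\frac{22}3+\frac23\ln(n/4)$.}

\begin{proof}
Let $k_0\in\{1,2\}$, and let $k_i=k_0+2i$, $0\le i\le J$, be the positive radii of that parity up to $n/2$. Put $u_i=S_{k_i}f$. It suffices to show that
\begin{equation}\label{eq:class}
\big\|\max_i|u_i|\big\|_2^2\le\big(\tfrac43+\tfrac16\ln(n/4)\big)\|f\|_2^2.
\end{equation}
Indeed, these two classes and their reflections cover all radii except $0$ and $n$, each of which adds $\|f\|_2^2$.

Any real sequence satisfies
\begin{equation}\label{eq:tv}
\max_i|u_i|\le\tfrac12|u_0+u_J|+\tfrac12\sum_{i=1}^J|u_i-u_{i-1}|.
\end{equation}
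By Cauchy--Schwarz,
\[ \max_i|u_i|^2\le\Big(1+\frac13\sum_{i=1}^J\frac1{2i-1}\Big)\Big(\frac14|u_0+u_J|^2+\frac34\sum_{i=1}^J(2i-1)|u_i-u_{i-1}|^2\Big). \]
The first factor is at most $\frac43+\frac16\ln(n/4)$, since $J\le n/4$ and $\frac1{2i-1}\le\frac12\ln\frac i{i-1}$ for $i\ge2$. By Parseval's identity, \eqref{eq:class} will follow if at every frequency $x$
\begin{equation}\label{eq:mult}
\frac14(\kappa_{k_0}+\kappa_{k_J})^2+\frac34\sum_{i=1}^J(2i-1)(\kappa_{k_i}-\kappa_{k_{i-1}})^2\le1.
\end{equation}

Pair the coordinates of the random vector $\xi$, and put $\eta_l=(\xi_{2l-1}+\xi_{2l})/2\in\{0,\pm1\}$. By exchangeability,
\[ \kappa_k=\EE\,\eta_1\cdots\eta_k,\qquad \kappa_k-\kappa_{k+2}=2\,\EE\big[\eta_1\cdots\eta_k\one\{\eta_{k+1}=0\}\big], \]
for $k\le n/2$ and $k+1\le n/2$ respectively. The probabilities $b_k=\Pr(\eta_1\cdots\eta_k\ne0,\ \eta_{k+1}=0)$ are nonincreasing in $k$, again by exchangeability. Put $t_i=2b_{k_{i-1}}$ and $t=t_1+\dots+t_J$. Then $|\kappa_{k_i}-\kappa_{k_{i-1}}|\le t_i$. Since $k_0\ge1$, we have $t_i\le b_{k_{i-1}-1}+b_{k_{i-1}}$, and so
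\[ t\le\sum_{k<k_J}b_k=\Pr(\eta_1\cdots\eta_{k_J}=0)\le1-|\kappa_{k_J}|. \]
As the $t_i$ are nonincreasing, $\sum_i(2i-1)t_i^2\le t^2$. The left side of \eqref{eq:mult} is therefore at most $\frac14(2-t)^2+\frac34t^2=1-t+t^2\le1$.
\end{proof}

\section{Decreasing averages: proof of Proposition~\ref{prop:above}}

\restate{prop:above}{If $n\ge800$ and $2\le p<\infty$, then $\|M_\cE\|_{p\to p}<p'$.}

Throughout this section $\theta=1/(m+1)$. We first prove an $L_2$ inequality for functions of either sign, and then apply it to truncations of $f$.

\subsection{An inequality in $L_2$}

Write $A\succeq B$ if $A-B$ is positive semidefinite. The next proof is the classical linearization argument of Kolmogorov, Seliverstov and Plessner. See~\cite{LMS} for an account of that method, and compare~\cite{Duncan} for monotone sequences of projections. What matters here is to keep the diagonal terms, which supply the factor $1+\theta$.

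\begin{lemma}\label{lem:psd}
Let $\cT=\{T_0,\dots,T_m\}$ be symmetric stochastic matrices with $I=T_0\succeq T_1\succeq\dots\succeq T_m\succeq0$. For every real function $u$,
\[ \big\|\big((1+\theta)M_\cT u-u\big)_+\big\|_2\le\|u\|_2. \]
\end{lemma}

\begin{proof}
Let $G=((1+\theta)M_\cT u-u)_+$. Write $G=g_0+\dots+g_m$, where $g_j\ge0$ is supported on points at which $M_\cT u=T_ju$. With $\Phi=\sum_jT_jg_j$ we have
\[ \|G\|_2^2=\langle(1+\theta)\Phi-G,u\rangle. \]
So it is enough to show that $\|(1+\theta)\Phi-G\|_2\le\|G\|_2$, that is, $(1+\theta)\|\Phi\|_2^2\le2\langle G,\Phi\rangle$. Every term $\langle g_i,T_jg_j\rangle$ is nonnegative, so
\[ 2\langle G,\Phi\rangle\ge2\sum_{i\le j}\langle g_i,T_jg_j\rangle=\sum_{i,j}\langle g_i,T_{\max(i,j)}g_j\rangle+\sum_j\langle g_j,T_jg_j\rangle. \]
The last sum is at least $\sum_j\|T_jg_j\|_2^2\ge\theta\|\Phi\|_2^2$. For the other, put $T_{m+1}=0$, $D_j=T_j-T_{j+1}\succeq0$ and $G_j=g_0+\dots+g_j$. Then $\sum_jD_j=I$ and $\Phi=\sum_jD_jG_j$. Hence
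\[ \sum_{i,j}\langle g_i,T_{\max(i,j)}g_j\rangle=\sum_j\langle G_j,D_jG_j\rangle=\|\Phi\|_2^2+\sum_j\langle G_j-\Phi,D_j(G_j-\Phi)\rangle\ge\|\Phi\|_2^2.\qedhere \]
\end{proof}

Take $T_0=I$ and $T_j=(1-\gamma_j^{-1})I+\gamma_j^{-1}S_{2j}$, with $\gamma_j$ from Lemma~\ref{lem:mono}. That lemma shows that these matrices satisfy the hypotheses of Lemma~\ref{lem:psd}. Since $M_\cT u\ge u$,
\[ S_{2j}u-u=\gamma_j(T_ju-u)\le(1+\theta)(M_\cT u-u). \]
Thus $M_\cE u-(1-\theta)u\le(1+\theta)M_\cT u-u$, and for every real $u$,
\begin{equation}\label{eq:L2}
\big\|\big(M_\cE u-(1-\theta)u\big)_+\big\|_2\le\|u\|_2.
\end{equation}
In particular $\|M_\cE\|_{2\to2}\le2-\theta$, which settles the case $p=2$.

\subsection{Integrating over levels}

Let $p>2$, $f\ge0$ and $F=M_\cE f$, so that $F\ge f$. Where $F>0$, define
\[ \zeta=\max\Big\{\frac{pf}F-(p-1),\ -\frac2{p'}\Big\}\le1,\qquad s=\frac{(1-\zeta)F}p. \]
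Then $s\ge0$ and $F-s\ge f$. Moreover,
\begin{equation}\label{eq:bern}
(1+p'\zeta/2)^2\le(p'f/F)^p.
\end{equation}
This is trivial if $\zeta=-2/p'$. Otherwise $p'f/F=1+\zeta/(p-1)$, and it follows from Bernoulli's inequality with exponent $p/2$.

Fix a level $\lambda>0$ and put $v=F-\lambda$. Let $u=v-s$ on $\{F>\lambda\}$, and $u=0$ elsewhere. Then $u\ge f-\lambda$ everywhere, so $M_\cE u\ge v$. On $\{F>\lambda\}$ this gives $M_\cE u-(1-\theta)u\ge\theta v+(1-\theta)s\ge0$. Squaring \eqref{eq:L2} and expanding, we get
\[ 0\le\EE\,\one\{F>\lambda\}\big[(1-\theta^2)v^2-2(1+\theta-\theta^2)vs+\theta(2-\theta)s^2\big]. \]
Integrate this against $p(p-1)(p-2)\lambda^{p-3}\,d\lambda$. Over $0<\lambda<F$, the functions $v^2$, $v$ and $1$ have integrals $2F^p$, $pF^{p-1}$ and $p(p-1)F^{p-2}$. Therefore
\[ 0\le\EE\,F^p\Big[2(1-\theta^2)-2(1+\theta-\theta^2)(1-\zeta)+\frac{\theta(2-\theta)}{p'}(1-\zeta)^2\Big]. \]
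Replacing $1/p'$ by $1$ bounds the bracket by
\[ -\theta^2+2(1-\theta)\zeta+\theta(2-\theta)\zeta^2\le-\theta^2+\frac{2(1-\theta)}{p'}\big((1+p'\zeta/2)^2-1\big). \]
Here we used $\theta(2-\theta)\le(1-\theta)/2$, which holds since $\theta\le1/5$. Now \eqref{eq:bern} gives
\[ \Big(1+\frac{p'\theta^2}{2(1-\theta)}\Big)\|F\|_p^p\le(p')^p\|f\|_p^p. \]
This proves Proposition~\ref{prop:above}, and with it Theorem~\ref{thm:main}.\qed

\section{Exponents below two: proof of Proposition~\ref{prop:below}}

\restate{prop:below}{There is an $n_1$ such that $\|M_\cE\|_{p\to p}<p'$ for all $n\ge n_1$ and all $1<p\le2$.}

In this section $q=p'\ge2$, the dimension is large, and $C$ denotes absolute constants. Norms of linear operators are taken on complex functions. Put $\Delta S_k=S_{k+2}-S_k$, and let $\Delta^d$ be the $d$th iterate of this difference.

\subsection{Differences of spherical means}

We use the theorem of Weissler~\cite{Weissler} and Ivanisvili and Nazarov~\cite{IN}: if $1<p<\infty$ and $z\in\mathbb{C}$ satisfies $1-|z|^2\ge\frac{|p-2|}p|1-z^2|$, then
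\[ |a+zb|^p+|a-zb|^p\le|a+b|^p+|a-b|^p\qquad(a,b\in\mathbb{C}). \]
Bounding multipliers by means of this theorem follows Eskenazis and Ivanisvili~\cite{EI}. Contour integrals are used to estimate spherical means in~\cite{Pol}.

Let $\tau$ be a coordinate flip, and let $\phi_q=\arccos(1-2/q)$. Then $2/\sqrt q\le\phi_q\le C/\sqrt q$ and $\phi_q\le\pi/2$. With $z=(1-w)/(1+w)$ the theorem becomes
\begin{equation}\label{eq:sector}
\|I+w\tau\|_{p\to p}\le|1+w|\qquad\text{if }|\arg w|\le\phi_q.
\end{equation}
For fixed $r>0$, the norm of $I+re^{i\phi}\tau$ is even and $\pi$-periodic in $\phi$. It is also nonincreasing on $[0,\pi/2]$. Indeed, its $p$th power is the maximum of $|a+re^{i\alpha}b|^p+|b+re^{i\beta}a|^p$ over $a,b\ge0$ with $a^p+b^p=1$ and $\alpha,\beta\in[-\pi,\pi]$ with $\alpha+\beta\equiv2\phi\pmod{2\pi}$. Here $|\alpha|+|\beta|\ge2\phi$. Given $0\le\phi'\le\phi$, we can shrink $|\alpha|$ and $|\beta|$ until their sum is $2\phi'$, and neither term decreases. Together with \eqref{eq:sector} and $|1-s+se^{i\phi}|^2=1-2s(1-s)(1-\cos\phi)$, this gives, for $0<s<1$ and all $\phi$,
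\begin{equation}\label{eq:circle}
\|(1-s)I+se^{i\phi}\tau\|_{p\to p}\le\exp\big(-s(1-s)\min\{1-|\cos\phi|,2/q\}\big).
\end{equation}

For a polynomial $Q(z)=\sum_{l\le n}c_lz^l$, write $[Q]=\sum_lc_lS_l$. If $Q=\prod_{l=1}^n(a_l+b_lz)$, then $[Q]$ is the average over permutations $\sigma$ of $\prod_l(a_lI+b_l\tau_{\sigma(l)})$. Its norm is thus at most the product of the norms of the factors $a_lI+b_l\tau$.

Fix $d\in\{1,2,3\}$, $N=n-2d$ and $1\le k\le N/2$. Put $s=k/N$ and $B_l=\binom Nls^l(1-s)^{N-l}$. The sequence $B_l$ is unimodal, with maximum $B_k\ge1/(C\sqrt k)$. Define
\[ \Gamma(\phi)=\big[(z^2-1)^d(1-s+se^{i\phi}z)^N\big]=\sum_{l=0}^NB_le^{il\phi}\Delta^dS_l. \]
Then
\begin{equation}\label{eq:inv}
\Delta^dS_k=\frac1{2\pi B_k}\int_{-\pi}^\pi\Gamma(\phi)e^{-ik\phi}\,d\phi.
\end{equation}
Since $Ns(1-s)\ge k/2$, \eqref{eq:circle} gives
\begin{equation}\label{eq:Gamma}
\|\Gamma(\phi)\|_{p\to p}\le2^d\exp\big(-\tfrac k2\min\{1-|\cos\phi|,2/q\}\big).
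\end{equation}

\begin{lemma}\label{lem:diff}
For $d\in\{1,2,3\}$ and $1\le k\le n/2-d$,
\[ \|\Delta^dS_k\|_{p\to p}\le C(\sqrt q/k)^d+C\sqrt k\,e^{-k/(4q)}. \]
\end{lemma}

\begin{proof}
We have $1-\cos(\phi_q/2)\ge(1-\cos\phi_q)/4=1/(2q)$. So by \eqref{eq:Gamma}, the angles at distance more than $\phi_q/2$ from $\pi\ZZ$ contribute at most $C\sqrt ke^{-k/(4q)}$ to \eqref{eq:inv}. The operator $\Gamma(\phi+\pi)$ is the conjugate of $\Gamma(\phi)$ by multiplication with the parity character, and has the same norm. It remains to treat $|\phi|\le\phi_q/2$.

Let $H(\zeta)=[(1+z)^d(1-\zeta+\zeta z)^{N+d}]$. By \eqref{eq:sector}, $\|H(\zeta)\|_{p\to p}\le2^d$ whenever $|\arg\frac\zeta{1-\zeta}|\le\phi_q$. Put $\zeta_0=se^{i\phi}/(1-s+se^{i\phi})$. Then $\arg\frac{\zeta_0}{1-\zeta_0}=\phi$, and both $|\zeta_0|$ and $|1-\zeta_0|$ are at least $s$. So the bound on $H$ holds in the disc of radius $s\phi_q/8$ about $\zeta_0$. Also
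\[ \Gamma(\phi)=(1-s+se^{i\phi})^N\frac{N!}{(N+d)!}H^{(d)}(\zeta_0). \]
Cauchy's estimate gives $\|\Gamma(\phi)\|_{p\to p}\le C(k\phi_q)^{-d}e^{-k(1-\cos\phi)/2}$. The last factor has integral at most $C/\sqrt k$, which cancels $1/B_k$ in \eqref{eq:inv}.
\end{proof}

For $k$ near $q$ we need to remove the factor $\sqrt k$ and control the constant.

\begin{lemma}\label{lem:rough}
As $q\to\infty$, uniformly in $n$ and in $1\le k\le\min\{q^{9/8},n/2-1\}$,
\[ \|\Delta S_k\|_{p\to p}\le Cq^{-1/4}+(2+o(1))e^{-k/q}. \]
\end{lemma}

\begin{proof}
Let $\tilde q=\sqrt q$, let $\tilde p$ be its conjugate exponent, and put $\delta=\phi_{\tilde q}\le Cq^{-1/4}$. Fix a smooth function $0\le\psi_0\le1$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi(\phi)=\sum_{j\in\ZZ}\psi_0((\phi-j\pi)/\delta)$. Its Fourier coefficients $\hat\psi(l)$ vanish for odd $l$, and equal $\delta h(\delta l)$ for even $l$, where $h$ is a fixed Schwartz function.

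Insert $\psi$ and $1-\psi$ in \eqref{eq:inv}, with $d=1$, to write $\Delta S_k=U+R$. Then $U=\sum_lc_l\Delta S_l$, where $c_l=\hat\psi(k-l)B_l/B_k$ and $B_l=0$ outside $[0,N]$. Along $l\equiv k\pmod2$, the first factor of $c_l$ has maximum and total variation at most $C\delta$. The second has maximum $1$ and total variation at most $2$. Summation by parts shows that $U$ has norm at most $\sum_l|c_l-c_{l-2}|\le C\delta$ on both $L_1$ and $L_p$.

Consequently $\|R\|_{1\to1}\le2+C\delta$. By \eqref{eq:Gamma} at the exponent $\tilde p$, we also have $\|R\|_{\tilde p\to\tilde p}\le C\sqrt ke^{-k/\tilde q}$. The Riesz--Thorin theorem, with parameter $\tilde q/q=q^{-1/2}$, yields
\[ \|R\|_{p\to p}\le(2+C\delta)(C\sqrt k)^{1/\sqrt q}e^{-k/q}=(2+o(1))e^{-k/q}.\qedhere \]
\end{proof}

\subsection{The range $q\ge n^{1/10}$}

By \eqref{eq:tv}, $\|M_\cE\|_{p\to p}\le1+\frac12\sum_{j<m}\|\Delta S_{2j}\|_{p\to p}$. Use the trivial bound for $j=0$, Lemma~\ref{lem:rough} for $0<2j\le q^{9/8}$, and Lemma~\ref{lem:diff} for the remaining $j$. This gives
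\[ \|M_\cE\|_{p\to p}\le2+Cq^{7/8}+(1+o(1))\sum_{j\ge1}e^{-2j/q}+C\sqrt q\ln n+C\sum_{k>q^{9/8}}\sqrt ke^{-k/(4q)}. \]
Since $\ln n\le10\ln q$, the right side is at most $(\frac12+o(1))q$ as $q\to\infty$. It is therefore less than $q$ throughout this range, once $n$ exceeds an absolute constant.

\subsection{The range $q\le n^{1/10}$}

We compare $S_k$ with a mean $\EE S_K$ over a random even radius $K$. All radii in this subsection are even.

\textbf{Step 1: the cost of a random radius.}
Put $\omega_k=1+\min\{k,n-k\}$. Use Lemma~\ref{lem:diff}, the bound $e^{-k/(4q)}\le C(q/k)^{d+1/2}$, and the identity $\Delta^dS_{n-2d-k}=(-1)^d\iota\Delta^dS_k$. They give
\[ \|\Delta^dS_k\|_{p\to p}\le Cq^4\omega_k^{-d}\qquad(d\le3,\ 0\le k\le n-2d), \]
the two endpoint values of $k$ being trivial. For $f\ge0$ let $W=\max_{k\le n-4}\omega_k^2|\Delta^2S_kf|$. Telescoping from $k=0$,
\[ W\le|\Delta^2S_0f|+C\sum_{k\le n-6}\big(\omega_k^2|\Delta^3S_kf|+\omega_k|\Delta^2S_kf|\big), \]
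so $\|W\|_p\le Cq^4(\ln n)\|f\|_p$.

For $2\le k\le n/2$ and $0\le K\le n$, the discrete Taylor formula is
\[ S_K-S_k-\frac{K-k}2\Delta S_k=\sum_l\frac{|K-l|}2\Delta^2S_{l-2}, \]
where $l$ runs over the even integers in $(k,K)$ or in $(K,k]$. We claim that
\[ \sum_l\frac{|K-l|}{\omega_l^2}\le C(\ln n)\frac{(K-k)^2}{k^2}. \]
If $|K-k|\le k/2$, this follows from $\omega_l\ge k/2$. Otherwise, concavity of $\omega$ gives $|K-l|/\omega_l\le|K-k|/k\le2(K-k)^2/k^2$, and $\sum_l1/\omega_l\le C\ln n$. So for a random $K$ with mean $k$ we have, pointwise,
\begin{equation}\label{eq:taylor}
S_kf\le\EE S_Kf+C(\ln n)\frac{\Var K}{k^2}\,W.
\end{equation}

\textbf{Step 2: choosing the random radii.}
Let $K_l$ be the distance of simple random walk on $\II^n$ from its starting point after $l$ steps, so that $S_1^l=\EE S_{K_l}$. Given $K_l$, the variable $K_{l+1}$ has mean $1+(1-2/n)K_l$ and variance at most $4K_l/n$. By induction,
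\[ \mu_l:=\EE K_l=\sum_{i=0}^{l-1}(1-2/n)^i,\qquad\Var K_l\le4\mu_l^2/n. \]
In particular $l-l^2/n\le\mu_l\le l$ and $\mu_{l+2}-\mu_l\le2$. We also allow $l=\infty$, meaning the limit along even $l$; then $\mu_\infty=n/2$.

For even $k$ with $2\le k<n/2$, choose an even $l$ with $\mu_l\le k<\mu_{l+2}$. Then $l\ge k$, so $k-\mu_l\le k^2/n$. The mixture of the laws of $K_l$ and $K_{l+2}$ with mean $k$ has variance at most
\[ 4(k+2)^2/n+(k-\mu_l)(\mu_{l+2}-k)\le18k^2/n. \]
For $k=n/2$ use $K_\infty$.

We make this choice only on the grid $k_1=2$, $k_{i+1}=\min\{k_i+2\lceil k_i/\sqrt n\rceil,2m\}$, which reaches $2m$ in at most $C\sqrt n\ln n$ steps. If an even $k$ lies strictly between $k_i$ and $k_{i+1}$, then $k_i>\sqrt n$ and $k_{i+1}-k_i\le4k/\sqrt n$. For such $k$ we take the mixture with mean $k$ of the laws chosen for $k_i$ and $k_{i+1}$. Its variance is at most $Ck^2/n$.

We have found a set $\Lambda$ of $L\le C\sqrt n\ln n$ even exponents, in which we include $0$ and $\infty$, with the following property. Every even $k\in[2,n/2]$ is the mean of a random radius $K$ with $\Var K\le Ck^2/n$, for which $\EE S_K$ is a convex combination of the powers $S_1^l$, $l\in\Lambda$.

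\textbf{Step 3: conclusion.}
By \eqref{eq:taylor}, $M_\cE f\le\max_{l\in\Lambda}S_1^lf+Cn^{-1}(\ln n)W$. Apply Lemma~\ref{lem:rota} of the Appendix, which covers $l=\infty$ by a limit. We get
\[ \|M_\cE\|_{p\to p}\le q-\frac q{L+1}+\frac{Cq^4\ln^2n}n\le q-\frac1{C\sqrt n\ln n}+\frac{C\ln^2n}{n^{3/5}}. \]
This is less than $q$ once $n$ exceeds an absolute constant. Proposition~\ref{prop:below} and Theorem~\ref{thm:allp} follow.\qed

\appendix
\section{Rota's inequality for finitely many powers}

We give Rota's argument~\cite{Rota}, keeping a term that is discarded in the usual proof of Doob's inequality.

\begin{lemma}\label{lem:rota}
Let $P$ be a symmetric stochastic matrix, let $l_1>\dots>l_L\ge0$ be integers, and let $1<p\le2$. For $f\ge0$,
\[ \big\|\max_iP^{2l_i}f\big\|_p\le\frac L{L+1}\,p'\,\|f\|_p. \]
\end{lemma}

\begin{proof}
Let $X_0,X_1,\dots$ be the Markov chain with transition matrix $P$ and uniform initial state. By reversibility,
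\[ Y_i:=\EE[f(X_0)\mid X_{l_i},X_{l_i+1},\dots]=P^{l_i}f(X_{l_i}),\qquad\EE[Y_i\mid X_0]=P^{2l_i}f(X_0). \]
The conditioning in the definition of $Y_i$ increases with $i$. Put $Z_0=0$ and $Z_i=\max_{j\le i}Y_j$. By conditional Jensen it suffices to bound $\|Z_L\|_p$.

For $0\le a\le b$,
\[ b^p-a^p+(b^{p/2}-a^{p/2})^2\le p'\,b\,(b^{p-1}-a^{p-1}). \]
Indeed, with $t=(a/b)^{p-1}$ this is Bernoulli's inequality $2(1-t^{p'/2})\le p'(1-t)$, valid since $p'\ge2$. Take $(a,b)=(Z_{i-1},Z_i)$, sum over $i$, and apply Cauchy--Schwarz to the squares. Since $Z_i=Y_i$ whenever $Z_i>Z_{i-1}$, we obtain
\[ \Big(1+\frac1L\Big)\EE Z_L^p\le p'\sum_{i=1}^L\EE\,Y_i(Z_i^{p-1}-Z_{i-1}^{p-1})=p'\,\EE\,f(X_0)Z_L^{p-1}. \]
H\"older's inequality completes the proof.
\end{proof}

\end{document}
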